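\documentclass{amsart}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A transvection and the outer automorphisms of local Galois groups]{A single transvection and the outer automorphism groups of the absolute Galois groups of mixed-characteristic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

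\begin{document}

\begin{abstract}
Let $p$ be odd, and let $k\neq\Q_p$ be a finite Galois extension of $\Q_p$. Kondo proved that $\Aut(k)$ has infinitely many conjugates in the outer automorphism group of the absolute Galois group $G_k$, and that some automorphism of $G_k$ turns an irreducible abelian crystalline representation into one that is not Hodge-Tate. We give a short proof of both theorems. A classical automorphism of $G_k$ acts on $k$ by $v\mapsto v+\Tr(av)b$. The product $ab$ is nonzero and has trace zero, so it does not lie in $\Q_p$, whereas the failure of either theorem would place it in $\Q_p$. The argument needs neither mapping class groups nor $p$-adic Lie groups, and it is the same in even and odd degree. We also extend both theorems to fields that are not Galois over $\Q_p$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime number $p$ and an extension $k$ of $\Q_p$ of finite degree $d$, with absolute Galois group $G_k$. The automorphisms of the field $k$ form a finite subgroup
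\[
\Aut(k)\subset\Out(G_k),
\]
called the \textit{field-theoretic subgroup}. For number fields, the corresponding inclusion is an equality by the Neukirch-Uchida theorem. For $k$ it is in general strict [cf.\ \cite{NSW}, Chapter VII, \S5], and one would like to know what an arbitrary automorphism of $G_k$ can fail to preserve. The two main theorems of Kondo's paper \cite{K1} give two answers. Our purpose is to prove both by one short argument.

The first answer concerns $p$-adic representations. An automorphism of $G_k$ that preserves the class of Hodge-Tate representations is field-theoretic [cf.\ \cite{H1}, Corollary 3.4]. The following theorem shows that the Hodge-Tate property can be lost even for very simple representations.

\begin{thma}[\cite{K1}, Theorem C]\label{A}
Let $p$ be odd and $k/\Q_p$ Galois of even degree $d$. Then $G_k$ has an irreducible, abelian, crystalline representation $\rho$ of dimension $d$ over $\Q_p$, and an automorphism $\varphi$, for which $\rho\circ\varphi$ is not Hodge-Tate.
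\end{thma}

For abelian $k/\Q_p$, this is due to Hoshi \cite{H4}. The proof in \cite{K1} first determines the kernel of the trace map in terms of the Jannsen-Wingberg generators of $G_k$, using three families of Dehn twists. In the sequel \cite{K2}, Kondo treats all nontrivial Galois extensions and adds a measure-theoretic refinement. That proof uses mapping class groups and $p$-adic Lie groups, and it does not exhibit $\varphi$.

The second answer concerns the field-theoretic subgroup itself.

\begin{thma}[\cite{K1}, Theorem I]\label{B}
Let $p$ be odd and $k/\Q_p$ Galois of degree $d>1$. Then $\Aut(k)$ has infinitely many conjugates in $\Out(G_k)$. In particular, it is not normal, and infinitely many subgroups of $\Out(G_k)$ are isomorphic to it.
\end{thma}

Hoshi \cite{H2} had proved non-normality for $k=\Q_p(\zeta_p,\sqrt[p]{p})$, and Hoshi and Nishio \cite{HN} had proved Theorem \ref{B} for abelian extensions of even degree. The proof in \cite{K1} has two parts. For even $d$, it combines the computation of the kernel of the trace with a description of the normalizer of $\Aut(k)$ in terms of $G_{\Q_p}$. For odd $d$, it uses the surjection from a mapping class group onto $\mathrm{Sp}_{d-1}(\Z)$ and compares dimensions of $p$-adic Lie groups, with a separate argument for $d=3$.

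We prove the following statement, which contains Theorems \ref{A} and \ref{B}. Here $\varphi$ is the automorphism of $G_k$ that sends the last Jannsen-Wingberg generator $x_d$ to $x_dx_{d-1}$ and fixes the other generators.

\begin{thma}\label{C}
Let $p$ be odd and $d>1$.
\begin{enumerate}
\item The Lubin-Tate representation $\rho$ of $G_k$ is irreducible, abelian, and crystalline of dimension $d$, but $\rho\circ\varphi^n$ is not Hodge-Tate for any integer $n\neq0$.
\item If $k/\Q_p$ is Galois, then the subgroups $\varphi^n\Aut(k)\varphi^{-n}\subset\Out(G_k)$, for $n\in\Z$, are pairwise distinct.
\end{enumerate}
\end{thma}

The proof runs as follows. By local class field theory, $\Out(G_k)$ acts on the $\Q_p$-vector space underlying $k$. On this space $\varphi$ is a transvection, which we write as
\[
v\longmapsto v+\Tr(av)\,b,\qquad a,b\in k^\times,\quad \Tr(ab)=0.
\]
The product $ab$, formed in the field $k$, is nonzero and has trace zero. Hence $ab\notin\Q_p$. But if $\rho\circ\varphi^n$ were Hodge-Tate, then $1+nab$ would be an integer. And if $\varphi^n$ normalized $\Aut(k)$, then $\Aut(k)$ would fix $ab$.

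The new step is the use of this one product in place of the computation of the kernel of the trace and of the Lie-theoretic comparison. The remaining ingredients are known. The automorphism $\varphi$ appears in \cite{NSW}, Chapter VII, \S5, and Gropper \cite{Gr} interprets it as a Dehn twist. Its unipotent action on $k$, and the basis in which we compute it, come from \cite{HN}. The passage from the normalizer to the centralizer is used in \cite{K1}, Theorem 2.19. Tate's description of Hodge-Tate characters was applied to this problem in \cite{H4}, and its additive form for Galois $k/\Q_p$ is \cite{K2}, Theorem E. We prove all that we need of these steps. Apart from standard facts on local fields, recalled in \S0, we quote only the theorems of Jannsen-Wingberg and of Tate, on which the earlier proofs also rest.

Finally, \cite{K1}, Remark 2.23, points out that the method of that paper does not give non-normality when $k/\Q_p$ is not Galois, and announces joint work of Kondo and Tsujimura on this case. A few more transvections settle it. The result is a complement and plays no part in the proof of Theorem \ref{C}.

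\begin{thma}\label{D}
Let $p$ be odd and $k/\Q_p$ any finite extension. Then every nontrivial subgroup of $\Aut(k)$ has infinitely many conjugates in $\Out(G_k)$.
\end{thma}

\setcounter{section}{-1}

\section{Notational conventions}

\noindent{\bf Groups}. We put $[x,y]=xyx^{-1}y^{-1}$. An automorphism and its outer class are denoted by the same letter. Since $G_k$ is topologically finitely generated, all its automorphisms are continuous [cf.\ \cite{NS}].

\medskip

\noindent{\bf Mixed-characteristic local fields}. Throughout, $k$ is an extension of $\Q_p$ of finite degree $d$, with algebraic closure $\overline{k}$. We denote by
\begin{itemize}
\item $k_+$ the $\Q_p$-vector space underlying $k$,
\item $\mathcal{O}_k$ the ring of integers, and $q$ the order of its residue field,
\item $U_k\subset\mathcal{O}_k^\times$ the group of principal units,
\item $P_k\subset G_k=\Gal(\overline{k}/k)$ the wild inertia subgroup,
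\item $\Sigma$ the set of $\Q_p$-embeddings $k\to\overline{k}$, and $\id\in\Sigma$ the inclusion,
\item $\Tr=\sum_{\iota\in\Sigma}\iota$ the trace of $k/\Q_p$.
\end{itemize}
By Dedekind's lemma, a map $k\to\overline{k}$ has at most one expression $\sum_{\iota\in\Sigma}c_\iota\,\iota$ with $c_\iota\in\overline{k}$. We call $c_{\id}$ its \textit{identity coefficient}. For $a,b\in k$, we have $\Tr(av)b=\sum_\iota \iota(a)b\,\iota(v)$, so
\begin{equation}\label{coef}
\text{the identity coefficient of } v\mapsto\Tr(av)\,b \text{ is } ab.
\end{equation}

\medskip

\noindent{\bf The Lubin-Tate representation}. Fix a uniformizer $\pi$ of $k$. Let $\rec\colon\mathcal{O}_k^\times\times\pi^{\widehat{\Z}}\xrightarrow{\sim}G_k^{\ab}$ be the reciprocity isomorphism, normalized so that $\pi$ maps to a geometric Frobenius element. Projection to the first factor gives a surjective character $\chi\colon G_k\to\mathcal{O}_k^\times$. We write $\rho$ for the representation of $G_k$ on $k_+$ in which $g$ acts as multiplication by $\chi(g)$. This is the rational Tate module of a Lubin-Tate $p$-divisible group over $\mathcal{O}_k$, so it is crystalline [cf.\ \cite{Se}, Chapter III, \S A.4; \cite{Fo}, Theorem 6.2].

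\medskip

\noindent{\bf The action of $\Out(G_k)$ on $k_+$}. Put $\lambda=\log\circ\chi\colon G_k\to k_+$. The image of $P_k$ in $G_k^{\ab}$ is $\rec(U_k)$, and the logarithm induces an isomorphism $U_k\otimes_{\Z_p}\Q_p\xrightarrow{\sim}k_+$. In particular, $\lambda(P_k)$ spans $k_+$. The subgroup $P_k$ is characteristic in $G_k$ [cf., e.g., \cite{H3}, Proposition 3.6]. Each $\alpha\in\Aut(G_k)$ therefore acts on $U_k$, and hence induces a unique $\Q_p$-linear automorphism $\alpha_+$ of $k_+$ such that
\begin{equation}\label{action}
\alpha_+(\lambda(g))=\lambda(\alpha(g))\qquad(g\in P_k).
\end{equation}
The map $\alpha\mapsto\alpha_+$ is a homomorphism, and it factors through $\Out(G_k)$. An element $h\in\Aut(k)$ gives an outer automorphism of $G_k$, namely conjugation by an extension of $h$ to $\overline{k}$. Since $\rec$ and $\log$ are compatible with field automorphisms, $h_+=h$.

\section{A transvection of the additive group and its application to Hodge-Tate representations}

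In \S1 and \S2 we assume that $p$ is odd. In this section we compute $\varphi_+$ and prove Theorem \ref{C}, (1). We begin with the presentation of $G_k$.

\begin{thm}[Jannsen-Wingberg]\label{JW}
There are positive integers $s,t,u$ with
\[
\kappa:=\frac{t\,(u+u^2+\cdots+u^{p-1})}{p-1}\neq1
\]
such that $G_k$ is the profinite group with generators $\sigma,\tau,x_0,\ldots,x_d$ and the following defining conditions:
\begin{enumerate}
\item The closed normal subgroup generated by $x_0,\ldots,x_d$ is pro-$p$.
\item $\sigma\tau\sigma^{-1}=\tau^q$.
\item $\sigma x_0\sigma^{-1}=\bigl(x_0^{u^{p-1}}\tau\,x_0^{u^{p-2}}\tau\cdots x_0^{u}\tau\bigr)^{\varepsilon}\,x_1^{p^s}\,\delta$.
\end{enumerate}
Here $\varepsilon\in\widehat{\Z}$ has $p$-component $t/(p-1)$ and all other components $0$, and
\[
\delta=\begin{cases}
[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d]&(d\text{ even}),\\
[x_1,x_1'][x_2,x_3]\cdots[x_{d-1},x_d]&(d\text{ odd}),
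\end{cases}
\]
where $x_1'$ is a profinite word in $\sigma,\tau,x_1$. The subgroup in \textup{(1)} is $P_k$.
\end{thm}

\begin{proof}
See \cite{JW}, or \cite{NSW}, Theorem 7.5.14. The integer $t$ is prescribed there only modulo $p^s$, so one may arrange that $\kappa\neq1$, as in \cite{HN}, Proposition 1.1.
\end{proof}

Thus an automorphism of the free group on $x_1,\ldots,x_d$ that fixes $x_1$ and leaves the word $\delta$ unchanged defines an automorphism of $G_k$ fixing $\sigma,\tau,x_0$. Indeed, it preserves the normal subgroup in (1) and both relations, and so does its inverse. When we write such a substitution, the generators not mentioned are fixed. Since $[x,yx]=[x,y]$, we obtain for $d>1$ the automorphism
\[
\varphi\colon x_d\longmapsto x_dx_{d-1}.
\]

\begin{lem}\label{key}
Let $d>1$, and put $y_i=\lambda(x_i)$.
\begin{enumerate}
\item The elements $y_1,\ldots,y_d$ form a basis of $k_+$.
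\item There are $a,b\in k$ such that $ab\notin\Q_p$ and
\[
\varphi_+^n(v)=v+n\Tr(av)\,b\qquad(v\in k_+,\ n\in\Z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is \cite{HN}, Lemma 1.3; we include a proof. The map $\lambda$ is a continuous homomorphism to a $\Q_p$-vector space, and $P_k$ is topologically normally generated by $x_0,\ldots,x_d$. So $y_0,\ldots,y_d$ span $k_+$. Applying $\lambda$ to the two relations gives first $\lambda(\tau)=0$ and then $(1-\kappa)y_0=p^sy_1$. Hence $y_1,\ldots,y_d$ already span the $d$-dimensional space $k_+$.

We turn to (2). As the trace form is nondegenerate, there is an $a\in k^\times$ such that $\Tr(av)$ is the coefficient of $y_d$ in $v$, for every $v\in k_+$. Put $b=y_{d-1}$. By \eqref{action}, $\varphi_+^n$ sends $y_d$ to $y_d+nb$ and fixes $y_1,\ldots,y_{d-1}$. This is the stated formula. Finally, $ab\neq0$ and $\Tr(ab)=0$, while a nonzero element $c\in\Q_p$ has trace $dc\neq0$. Thus $ab\notin\Q_p$.
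\end{proof}

The second result that we quote is the local algebraicity of Hodge-Tate characters.

\begin{thm}[Tate]\label{Tate}
Let $\psi\colon G_k^{\ab}\to\mathcal{O}_k^\times$ be a continuous character such that the resulting representation of $G_k$ on $k_+$ is Hodge-Tate. Then there are integers $m_\iota$ such that
\[
\psi(\rec(w))=\prod_{\iota\in\Sigma}\iota(w)^{m_\iota}
\]
for all $w\in U_k$ sufficiently close to $1$.
\end{thm}

\begin{proof}
The representation is diagonalizable over $\overline{k}$, and $\psi$ is one of its diagonal characters. So this is a case of \cite{Se}, Chapter III, \S1.2, Theorem, together with Proposition 2 of \S1.1 of that chapter.
\end{proof}

\begin{thm}\label{HT}
Let $d>1$. Then $\rho$ is irreducible, abelian, and crystalline of dimension $d$, and $\rho\circ\varphi^n$ is not Hodge-Tate for any integer $n\neq0$.
\end{thm}

\begin{proof}
Since $\mathcal{O}_k^\times$ spans $k$ over $\Q_p$, a $\rho$-stable subspace of $k_+$ is an ideal of $k$. Hence $\rho$ is irreducible. Its other properties are clear from \S0.

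Suppose that $\rho\circ\varphi^n$ is Hodge-Tate. Apply Theorem \ref{Tate} to $\psi=\chi\circ\varphi^n$ and take logarithms. By \eqref{action}, $\log\psi(\rec(w))=\varphi_+^n(\log w)$ for $w\in U_k$. Therefore
\[
\varphi_+^n=\sum_{\iota\in\Sigma}m_\iota\,\iota
\]
on a neighborhood of $0$, and so on all of $k_+$ by linearity. By Lemma \ref{key} and \eqref{coef}, comparing identity coefficients gives $1+nab=m_{\id}\in\Z$. Since $ab\notin\Q_p$, we conclude that $n=0$.
\end{proof}

\section{The conjugates of the field-theoretic subgroup}

We now prove Theorem \ref{C}, (2). Of the results of \S1, the proof uses only Lemma \ref{key}.

\begin{thm}\label{Galois}
Let $k/\Q_p$ be Galois of degree $d>1$. Then the subgroups $\varphi^n\Aut(k)\varphi^{-n}$ of $\Out(G_k)$, for $n\in\Z$, are pairwise distinct.
\end{thm}

\begin{proof}
Otherwise, a nonzero power of $\varphi$ normalizes $\Aut(k)$. As this group is finite, some $\varphi^m$ with $m\neq0$ centralizes it. By Lemma \ref{key}, every $h\in\Aut(k)$ then commutes with the map $(\varphi_+^m-1)/m\colon v\mapsto\Tr(av)b$. In other words,
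\[
\Tr(av)\,b=h\bigl(\Tr(a\,h^{-1}(v))\,b\bigr)=\Tr(h(a)v)\,h(b)\qquad(v\in k_+).
\]
By \eqref{coef}, $ab=h(a)h(b)=h(ab)$. Since $k/\Q_p$ is Galois, it follows that $ab\in\Q_p$. This contradicts Lemma \ref{key}.
\end{proof}

Theorem \ref{C}, and with it Theorems \ref{A} and \ref{B}, is now proved.

\begin{rem}
For odd $d$, the arguments of \cite{K1} and \cite{K2} show that suitable automorphisms exist without naming one [cf.\ \cite{K1}, Remark 2.21; \cite{K2}, the remark following Theorem D]. By Theorems \ref{HT} and \ref{Galois}, the same explicit $\varphi$ serves both purposes in every degree $d>1$.
\end{rem}

It remains to prove the complement, Theorem \ref{D}. The substitutions below are standard Dehn twists. The idea of using them to pass from one commutator of $\delta$ to the next is taken from the proof of \cite{K1}, Theorem 1.3.

\begin{thm}\label{general}
Let $k/\Q_p$ be any finite extension. Then every $h\in\Aut(k)\setminus\{1\}$ has infinitely many conjugates in $\Out(G_k)$. The same holds for every nontrivial subgroup of $\Aut(k)$.
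\end{thm}

\begin{proof}
The second assertion follows from the first, because $\Aut(k)$ is finite. If $d=2$, then $h$ generates $\Gal(k/\Q_p)$, and Theorem \ref{Galois} applies. So let $d\geq3$, and suppose that the centralizer of $h$ in $\Out(G_k)$ has finite index.

Call a nonzero $v\in k_+$ a \textit{direction} if, for some $\alpha\in\Aut(G_k)$, the map $N=\alpha_+-1$ has image $\Q_pv$ and satisfies $N^2=0$. In that case some $\alpha^m$ with $m>0$ commutes with $h$ in $\Out(G_k)$. Since $\alpha_+^m=1+mN$, the map $h$ commutes with $N$ and so preserves its image. Thus every direction is an eigenvector of $h$.

Let $J$ be the set of $i\in\{1,\ldots,d-1\}$ with $d-i$ odd. These are the indices for which $[x_i,x_{i+1}]$ is a factor of $\delta$. We have the following directions.
\begin{enumerate}
\item[(a)] For $i\in J$, the automorphism $x_{i+1}\mapsto x_{i+1}x_i$ gives the direction $y_i$.
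\item[(b)] For $i\in J\setminus\{1\}$, the automorphism $x_i\mapsto x_ix_{i+1}$ gives the direction $y_{i+1}$. Conjugating the automorphism in (a) by this one gives the direction $y_i+y_{i+1}$.
\item[(c)] For $i,i+2\in J$, put $e=x_{i+1}x_i^{-1}x_{i+1}^{-1}x_{i+2}$, and consider the substitution
\[
x_{i+1}\mapsto e\,x_{i+1},\qquad x_{i+2}\mapsto e\,x_{i+2}\,e^{-1},\qquad x_{i+3}\mapsto x_{i+3}\,e^{-1}.
\]
It fixes each of the three factors on the right-hand side of
\[
[x_i,x_{i+1}][x_{i+2},x_{i+3}]=x_i\cdot e\cdot\bigl(x_{i+3}x_{i+2}^{-1}x_{i+3}^{-1}\bigr),
\]
and replacing $e$ by $e^{-1}$ gives its inverse. So it defines an automorphism of $G_k$. On $k_+$, it adds $\lambda(e)=y_{i+2}-y_i$ to $y_{i+1}$, subtracts $\lambda(e)$ from $y_{i+3}$, and fixes the other basis vectors. This gives the direction $y_{i+2}-y_i$.
\end{enumerate}

If the sum or difference of two independent eigenvectors is an eigenvector, then their eigenvalues agree. Hence a single eigenspace $E$ of $h$ contains all of $y_1,\ldots,y_d$, except possibly $y_2$ when $d$ is even and $y_1$ when $d$ is odd. On the other hand, for nonzero $v\in E$, the space $v^{-1}E$ lies in the fixed field of $h$, which is a proper subfield of $k$. Therefore $d-1\leq\dim E\leq d/2$. This contradicts $d\geq3$.
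\end{proof}

\begin{rem}
The assumption that $p$ is odd enters only through Theorem \ref{JW}. When $p=2$ and $\sqrt{-1}\in k$, a theorem of Diekert provides a presentation of the same form [cf.\ \cite{Di}, Theorem 3.1; \cite{Ni}, Proposition 1.1]. The proofs of Theorems \ref{C} and \ref{D} therefore apply to these fields without change. Earlier results for such fields are in \cite{Ni} and \cite{K2}.
\end{rem}

\end{document}
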